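# Quasi-Banach coorbit spaces without maximal functions, and the Galperin–Samarah conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** On general groups, coorbit and modulation spaces with exponents below 1 are defined through a local maximal function of the transform $V_gf$. We prove that the maximal function can be omitted, on every second countable locally compact group and for all the usual windows. This answers a question of Rauhut and its abelian case, posed by Bastianoni and Cordero.

For the short-time Fourier transform we also remove all assumptions on the window. If $0<p\le2$ and $f,g\in L^2$ are nonzero, then $V_gf\in L^p_v$ forces $f,g\in M^p_v$, even when integrability is known only outside a set of finite measure. This proves a conjecture of Galperin and Samarah in a stronger form. Its analogue for wavelet transforms fails for every $p<1$. Finally, we show that the eigenfunctions of a compact localization operator inherit the localization of its windows.

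## 1. Results

### 1.1 Setting

We use the framework of van Velthoven and Voigtlaender [VV]. Let $G$ be a second countable locally compact group with left Haar measure and modular function $\Delta$. Fix an open, symmetric, relatively compact unit neighbourhood $Q$, and put
$$\mathsf MF(x)=\operatorname*{ess\,sup}_{y\in xQ}|F(y)|,\qquad R_zF(x)=F(xz),\qquad F^\vee(x)=F(x^{-1}).$$
For a solid quasi-Banach function space $Y$ on $G$, the amalgam space $W(Y)$ has quasi-norm $\|\mathsf MF\|_Y$.

Let $0<p\le1$. Let $w\ge1$ be measurable and submultiplicative, hence locally bounded, with $w(x)=w(x^{-1})\Delta(x^{-1})^{1/p}$. Let $\mathcal W$ be the space of continuous functions $H$ with
$$\|H\|_{\mathcal W}=\|H^\sharp w\|_{L^p}<\infty,\qquad H^\sharp(x)=\sup_{QxQ}|H|.$$

Let $\pi$ be a unitary representation of $G$ on a separable Hilbert space $\mathcal H$. It may be projective or reducible. Put $V_gf(x)=\langle f,\pi(x)g\rangle$. We call $g$ a *standard window* if $V_g:\mathcal H\to L^2(G)$ is an isometry and $|V_gg|\in\mathcal W$. This is the usual hypothesis of the theory [V, VV].

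The reservoir $\mathcal R$ is the antidual of $\mathcal H^1_w=\{h\in\mathcal H:V_gh\in L^1_w\}$, and
$$\operatorname{Co}(Y)=\{f\in\mathcal R:V_gf\in W(Y)\}.$$

In the *time-frequency case*, $\mathcal G$ is a second countable locally compact abelian (LCA) group, $G=\Xi=\mathcal G\times\widehat{\mathcal G}$, and $\pi(x,\xi)f(t)=\xi(t)f(t-x)$. The weight, now written $v$, is any even, measurable, submultiplicative weight on $\Xi$.

Write $\mathcal G=\mathbb R^d\times\mathcal G_0$, where $\mathcal G_0$ has a compact open subgroup $\mathcal K$ of measure 1. Put $\varphi=2^{d/4}e^{-\pi|\cdot|^2}\otimes1_{\mathcal K}$. The modulation spaces of Bastianoni and Cordero [BC] are $M^{r,s}_m=\operatorname{Co}(L^{r,s}_m)$ with window $\varphi$. In particular, for $0<p\le2$,
$$M^p_v=\{f\in L^2(\mathcal G):V_\varphi f\in W(L^p_v)\}.$$

### 1.2 The maximal function is redundant

For Banach spaces $Y$, Feichtinger and Gröchenig proved that $W(Y)$ can be replaced by $Y$ in the definition of $\operatorname{Co}(Y)$ [FG, II, Theorem 8.3]. Rauhut [R, §6] raised the question for quasi-Banach $Y$.

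The known positive cases use special structure. Galperin and Samarah [GS] treated modulation spaces on $\mathbb R^d$ by means of entire functions. Bastianoni and Cordero treated discrete and compact $\mathcal G$, and stated the general LCA case as an open problem. Conditional criteria are given in [R, §6] and [VV, Propositions 4.11 and 7.5].

**Theorem A.** *Let $g$ be a standard window. There are points $z_j\in G$ and numbers $c_j\ge0$ with $\sum_jc_j^pw(z_j)^p<\infty$ such that*
$$\mathsf MV_gf(x)\le\sum_jc_j\,|V_gf(xz_j)|\qquad(f\in\mathcal R,\ x\in G).\tag{1}$$
*Let $Y$ be a solid quasi-Banach function space on which right translations are bounded. Assume that either*

*(a) $Y$ is $p$-normed and $\|R_z\|_{Y\to Y}\lesssim w(z)$, or*

*(b) convolution is bounded from $W(Y)\times\mathcal W$ to $W(Y)$.*

*Then*
$$\operatorname{Co}(Y)=\{f\in\mathcal R:V_gf\in Y\},\qquad\|V_gf\|_{W(Y)}\asymp\|V_gf\|_Y.$$

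**Corollary.** *In the time-frequency case, let $0<r,s\le\infty$, let $m$ be $v$-moderate, and let $0\ne g\in M^p_v$ with $p=\min(1,r,s)$. Then $f\in\mathcal R$ belongs to $M^{r,s}_m(\mathcal G)$ if and only if $V_gf\in L^{r,s}_m$, with equivalent quasi-norms.*

### 1.3 Arbitrary windows

Theorem A still imposes a maximal function condition on the window. Galperin and Samarah conjectured that on $\mathbb R^d$, for $p<1$, the bare condition $V_gf\in L^p_v$ forces both $f$ and $g$ into $M^p_v$ ([GS, Conjecture 12]; see the discussion in [R]). Rauhut proved a weak version, which assumes $V_gf\in W(L^p_v)$ [R, §4]. For $p\ge1$ the implication follows from Young's inequality.

We prove the conjecture on LCA groups, and we allow an exceptional set. Call a measurable set $E\subset\Xi$ *thin at infinity* if $|E\cap(z+L)|\to0$ as $z\to\infty$ for every compact $L$.

**Theorem B.** *Let $0<p\le2$ and $f,g\in L^2(\mathcal G)\setminus\{0\}$. Assume that either*

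*(a) $E\subset\Xi$ has finite measure, or*

*(b) $E$ is thin at infinity and $v(nz)^{1/n}\to1$ for every $z\in\Xi$.*

*Then*
$$\int_{\Xi\setminus E}|V_gf|^p\,v^p<\infty\quad\Longleftrightarrow\quad f\in M^p_v\ \text{ and }\ g\in M^p_v.$$

The case $E=\varnothing$ is the conjecture. In particular, for $0<p<1$, a function in $L^2(\mathbb R^d)$ lies in $M^p$ exactly when its Wigner distribution lies in $L^p$.

With $E\neq\varnothing$, Theorem B is an uncertainty principle, which to my knowledge is new also for $p\ge1$. On $\mathbb R^d$ it was known that $V_gf$ cannot *vanish* outside a set of finite measure [Jam, Jan] or outside a thin set [FeG]. Theorem B shows that *decay* outside such a set propagates to all of phase space. For example, if $V_gf$ decreases rapidly outside a set that is thin at infinity, then $f$ and $g$ are Schwartz functions. For $E=\varnothing$ this last statement is in [GZ].

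### 1.4 Eigenfunctions

The localization operator with symbol $\sigma$ and windows $\psi_1,\psi_2$ is defined by
$$\langle A_\sigma^{\psi_1,\psi_2}f,h\rangle=\langle\sigma,\overline{V_{\psi_1}f}\,V_{\psi_2}h\rangle.$$
For $\sigma\in M^{q,\infty}$, $q<\infty$, and test-function windows, its eigenfunctions with nonzero eigenvalue lie in $\bigcap_{p>0}M^p$. This was proved in [BCN] on $\mathbb R^d$ and in [BC] on LCA groups. Weighted conclusions were obtained in [BCN, BT] for symbols with a prescribed rate of decay. The case of general compact localization operators is posed as an open problem in the introduction of [BCN].

**Theorem C.** *Let $0<p\le1$, and let $g$ be a standard window. Let $T$ be a compact operator on $\mathcal H$ such that, for some $H\in\mathcal W$,*
$$|\langle T\pi(y)g,\pi(x)g\rangle|\le H(y^{-1}x)\qquad(x,y\in G).\tag{2}$$
*If $Tf=\lambda f$ with $f\in\mathcal H$ and $\lambda\ne0$, then $|V_gf|\in\mathcal W$. This applies to every compact $A_\sigma^{\psi_1,\psi_2}$ in the following two situations.*

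*(i) $G$ is arbitrary, $\sigma\in L^\infty(G)$, and $|V_g\psi_1|,|V_g\psi_2|\in\mathcal W$.*

*(ii) In the time-frequency case, $\sigma\in M^\infty(\Xi)=S_0'(\Xi)$ and $\psi_1,\psi_2\in M^p_v$. The conclusion is then $f\in M^p_v$.*

Here $S_0$ is the Feichtinger algebra. In (ii), Schwartz windows on $\mathbb R^d$ therefore give Schwartz eigenfunctions, with no rate of decay required of $\sigma$. The conclusion of (ii) is optimal, since every nonzero $\psi\in M^p_v$ is an eigenfunction of $A_{\delta_0}^{\psi,\psi}=\langle\cdot,\psi\rangle\psi$.

### 1.5 Sharpness on general groups

Let $G=\mathbb R\rtimes\mathbb R^*$ act irreducibly on $L^2(\mathbb R)$ by $\pi(x,t)g=|t|^{-1/2}g((\cdot-x)/t)$. Its left Haar measure is $dx\,dt/t^2$. The weight that controls $Y=L^p$ is $w(x,t)=\max(1,|t|^{1/p})$.

**Theorem D.** *For every $0<p<1$ there is $g\in L^2(\mathbb R)$ such that $V_g$ is an isometry and $V_gg\in L^p_w(G)$, but $V_gh\notin L^p(G)$ for every nonzero Schwartz function $h$.*

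Every suitably normalized $h$ with $\hat h\in C_c^\infty(\mathbb R\setminus\{0\})$ is a standard window and lies in $\operatorname{Co}(L^p)$. Hence $\operatorname{Co}(L^p)\ne\{f:V_gf\in L^p\}$ for this $g$. Also $g\notin\operatorname{Co}(L^p_w)$, because $|V_hg|=|V_gh|^\vee$. So the window hypothesis of Theorem A cannot be weakened to $V_gg\in L^p_w$, and Theorem B does not extend to all groups.

## 2. Preliminaries

We recall some standard facts from [VV, Chapters 2–4]. The space $\mathcal W$ is complete, $p$-normed and independent of $Q$. It contains $C_c(G)$ and is invariant under $\mathsf M$. The map $H\mapsto H^\vee$ is an isometry of both $L^p_w$ and $\mathcal W$.

Choose an open symmetric unit neighbourhood $Q_0$ with $Q_0^2\subset Q$, and a maximal family of disjoint sets $y_kQ_0$. Then $G=\bigcup_ky_kQ$. Averaging over the sets $y_kQ_0$ gives
$$\sum_kH^\sharp(y_k)^pw(y_k)^p\lesssim\|H\|_{\mathcal W}^p.\tag{3}$$
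Thus $\mathcal W$ embeds continuously in $L^1_w\cap C_0$. From
$$(H_1*H_2)^\sharp(x)\le|Q|\sum_kH_1^\sharp(y_k)H_2^\sharp(y_k^{-1}x)$$
we also obtain
$$\|H_1*H_2\|_{\mathcal W}\le C_*\|H_1\|_{\mathcal W}\|H_2\|_{\mathcal W}.\tag{4}$$
If $0\le F\le Cw$ and $0\le H\in\mathcal W$, then
$$F*H(x)=\int_GF(xy)H^\vee(y)\,dy\lesssim Cw(x)\|H\|_{\mathcal W}.\tag{5}$$

For $f,g\in\mathcal H$, the function $|V_gf|$ is continuous. For a standard window $g$ and $f\in\mathcal R$, we have $|V_gf|\le C_fw$ and the reproducing formula
$$\langle f,h\rangle=\int_GV_gf\,\overline{V_gh}\qquad(h\in\mathcal H^1_w).\tag{6}$$
The space $\mathcal H^1_w$ contains $\pi(G)g$.

In the time-frequency case we have the orthogonality relation
$$\langle V_{g_1}f_1,V_{g_2}f_2\rangle=\langle f_1,f_2\rangle\overline{\langle g_1,g_2\rangle}\tag{7}$$
(see [Jak]). Taking $g_1=g_2=\varphi$ and $f_2=\pi(z)g$ gives
$$|V_gf|\le|V_\varphi f|*|V_\varphi g|^\vee.\tag{8}$$
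Write points of $\Xi$ as $z=(z',z'')$, with $z'=(x,\xi)\in\mathbb R^{2d}$ and $z''\in\Xi_0=\mathcal G_0\times\widehat{\mathcal G}_0$. The compact open subgroup $\mathbb U=\mathcal K\times\mathcal K^\perp$ of $\Xi_0$ has measure 1, and
$$V_\varphi\varphi(z)=e^{-\pi ix\cdot\xi}\,\Phi(z),\qquad\Phi(z)=e^{-\pi|z'|^2/2}\,1_{\mathbb U}(z'').\tag{9}$$
The weight $v$ grows at most exponentially on $\mathbb R^{2d}\times\mathbb U$, so all positive powers of $\Phi$ lie in $\mathcal W$. Since $\Xi$ is abelian, for $p\le1$ we have $f\in M^p_v$ if and only if $|V_\varphi f|\in\mathcal W$.

## 3. Proof of Theorem A

The use of small oscillations and a Neumann series goes back to [FG]. We apply the series to a pointwise inequality. This avoids having to know in advance that $\mathsf MV_gf\in Y$.

For $H\ge0$ and $\eta>0$, write $H_\eta=\min(H,\eta)$.

**Lemma 1.** *Let $0\le H\in\mathcal W$. Then $\|H_\eta\|_{\mathcal W}\to0$ as $\eta\to0$. Moreover, there are $\eta>0$ and $0\le\Theta\in\mathcal W$ such that, for measurable $F,b\ge0$ with $F/w$ bounded,*
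$$F\le b+F*H_\eta\quad\Longrightarrow\quad F\le b+b*\Theta.$$

*Proof.* We have $(H_\eta)^\sharp\le\min(H^\sharp,\eta)$, so the first claim follows by dominated convergence. Choose $\eta$ with $C_*\|H_\eta\|_{\mathcal W}\le1/2$. By (4), $\|H_\eta^{*n}\|_{\mathcal W}\lesssim2^{-n}$, so $\Theta=\sum_{n\ge1}H_\eta^{*n}$ belongs to $\mathcal W$. Iterating the hypothesis gives
$$F\le b+b*\Theta+F*H_\eta^{*n}$$
for every $n$. The last term tends to zero pointwise by (5). ∎

Put $K=|V_gg|$, $H=2\,\mathsf MK\in\mathcal W$, and $F=|V_gf|$ with $f\in\mathcal R$.

**Step 1: oscillation.** Let $\eta>0$. Since $K$ is continuous and $K(e)=\|g\|^2$, there is an open symmetric unit neighbourhood $U\subset Q$ with
$$2\|g\|^2\big(\|g\|^2-K(u)\big)\le\eta^2\qquad(u\in U).$$
Let $x\in G$ and $u\in U$. As $|\langle\pi(x)g,\pi(xu)g\rangle|=K(u)$, there is a scalar $\tau$ of modulus 1 such that
$$h=\pi(x)g-\tau\pi(xu)g$$
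satisfies $\|h\|^2=2\|g\|^2-2K(u)$. Hence $|V_gh|\le\|h\|\|g\|\le\eta$. Also
$$|V_gh(y)|\le K(y^{-1}x)+K(y^{-1}xu)\le H(y^{-1}x).$$
By (6),
$$|F(x)-F(xu)|\le|\langle f,h\rangle|\le F*H_\eta(x)\qquad(x\in G,\ u\in U).\tag{10}$$
Since $\eta$ is arbitrary, (5) shows that $F$ is continuous. From now on, fix $\eta$ and $\Theta$ as in Lemma 1, and the corresponding $U$. None of these depends on $f$.

**Step 2: finitely many translates.** Choose $u_1,\dots,u_N$ with $Q\subset\bigcup_iu_iU$, and put
$$B=\sum_{i=1}^NR_{u_i}F,\qquad b(x)=\inf_{z\in xQ}B(z).$$
The function $b$ is upper semicontinuous. By the symmetry of $Q$,
$$b(x)\le B(z)\quad\text{whenever }x\in zQ.\tag{11}$$

If $z\in xQ$, then $x\in zu_iU$ for some $i$, so $zu_i\in xU$. Thus (10) gives $F(x)\le B(z)+F*H_\eta(x)$. Taking the infimum over $z$ yields $F\le b+F*H_\eta$. By Lemma 1,
$$F\le b+b*\Theta.\tag{12}$$

**Step 3: conclusions.** Assume (b), and let $F\in Y$. By (12) and (11),
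$$\|F\|_{W(Y)}\lesssim\|b\|_{W(Y)}\le\|B\|_Y\lesssim\|F\|_Y.$$
The reverse inequality holds because $F\le\mathsf MF$.

To prove (1), put $\Psi=(\mathsf M\Theta)^\vee\in\mathcal W$. Again by (12) and (11),
$$\mathsf MF(x)\le B(x)+\int_Gb(xy)\Psi(y)\,dy\le B(x)+|Q|\sum_k\Psi^\sharp(y_k)B(xy_k).$$
This is (1), with the points $u_i$ and $y_ku_i$. The summability of the coefficients follows from (3).

Finally, under (a), inequality (1) and the completeness and solidity of $Y$ give
$$\|\mathsf MF\|_Y^p\le\sum_jc_j^p\|R_{z_j}F\|_Y^p\lesssim\|F\|_Y^p.\qquad∎$$

*Proof of the Corollary.* Normalize $\|g\|_2=1$. By (7), (8) and (4), $g$ is a standard window. The space $L^{r,s}_m$ satisfies (a) with $w=v$. Now apply Theorem A and the known window independence of $\operatorname{Co}(Y)$ [V, Theorem 2.4.9]. ∎

## 4. Proof of Theorem C

Dividing $T$ by $\lambda$, we may assume that $Tf=f$. Choose $\eta$ and $\Theta$ for $H$ by Lemma 1.

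The span of $\pi(G)g$ is dense because $V_g$ is injective. Since $|V_gg|\in C_0$, it follows that $\pi(y)g\to0$ weakly as $y\to\infty$. By compactness of $T$, there is a compact set $L$ such that $\|T\pi(y)g\|\,\|g\|\le\eta$ for $y\notin L$. For such $y$, the left side of (2) is at most $H_\eta(y^{-1}x)$.

As $V_g$ is an isometry,
$$V_gf(x)=\langle f,T^*\pi(x)g\rangle=\int_GV_gf(y)\,\langle T\pi(y)g,\pi(x)g\rangle\,dy.$$
Take $\rho\in C_c(G)$ with $\rho\ge1_L$. The bounded continuous function $F=|V_gf|$ satisfies
$$F\le b+F*H_\eta,\qquad b=(\rho F)*H\in\mathcal W.$$
Lemma 1 gives $F\le b+b*\Theta$, so $F\in\mathcal W$.

It remains to verify (2) in the two situations.

(i) The definition gives (2) with $H=\|\sigma\|_\infty\,|V_g\psi_1|^\vee*|V_g\psi_2|$, which lies in $\mathcal W$ by (4).

(ii) Take $g=\varphi$. For $x,y,\mu,\nu\in\Xi$, put $s=y-\mu$ and $t=x-\nu$, and consider
$$P=\overline{V_{\pi(\mu)\varphi}(\pi(y)\varphi)}\cdot V_{\pi(\nu)\varphi}(\pi(x)\varphi).$$
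The quadratic phases from (9) cancel in this product. So, up to a character and a constant of modulus 1, $P(z)$ equals
$$\Phi(z-s)\Phi(z-t)=\Phi(t-s)^{1/2}\,\Phi(z-z_*)^2,\qquad z_*=\big(\tfrac12(s'+t'),\,s''\big).$$
The norm of $S_0(\Xi)$ is invariant under translations and modulations, and $\Phi^2\in S_0(\Xi)$. Therefore
$$\|P\|_{S_0}=\|\Phi^2\|_{S_0}\,\Phi(x-y+\mu-\nu)^{1/2}.$$

By the atomic decomposition of $M^p_v$ [V, Theorem 2.4.19], we can write
$$\psi_1=\sum_jc_j\pi(\mu_j)\varphi,\qquad\psi_2=\sum_kd_k\pi(\nu_k)\varphi,$$
with $(c_jv(\mu_j))_j$ and $(d_kv(\nu_k))_k$ in $\ell^p$. The resulting double series of functions $P$ converges absolutely in $S_0(\Xi)$. Thus (2) holds with
$$H(z)=\|\sigma\|_{S_0'}\|\Phi^2\|_{S_0}\sum_{j,k}|c_j||d_k|\,\Phi(z+\mu_j-\nu_k)^{1/2}.$$
This function lies in $\mathcal W$ by the $p$-triangle inequality. ∎

## 5. Proof of Theorem B

Here nothing is known about the window, so Lemma 1 is unavailable. We replace its linear inequality by a quadratic one.

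### 5.1 A quadratic inequality for sequences

Let $\Gamma$ be a countable abelian group, let $u\ge1$ be an even submultiplicative weight on $\Gamma$, and let $0<q\le1$. The space $\ell^q_u\subset\ell^1_u$ is a complete convolution algebra with the submultiplicative $q$-norm $\|b\|_{q,u}=\|bu\|_{\ell^q}$.

Let $X$ be the set of homomorphisms $\chi:\Gamma\to(0,\infty)$ with $\chi\le u$. It contains $1$. If $\chi\in X$, then $u^{-1}\le\chi\le u$, and $\chi^\theta\in X$ for $0\le\theta\le1$. For $b\ge0$ put
$$N_b(\theta)=\sup_{\chi\in X}\sum_\gamma b(\gamma)\chi(\gamma)^\theta\qquad(0\le\theta\le1).$$
Then $N_b(0)=\|b\|_1$, $N_b\le\|b\|_{1,u}$, and $N_{b*b'}\le N_bN_{b'}$.

If $b\in\ell^1_u$, then $N_b$ is continuous. Indeed, the tails of the sums are bounded by those of $\sum bu$, and $|\partial_\theta\chi(\gamma)^\theta|\le u(\gamma)\log u(\gamma)$. So the sums form an equicontinuous family of functions of $\theta$.

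The next lemma is a case of Żelazko's Gelfand theory for $q$-normed algebras [Z]. We give a direct proof.

**Lemma 2.** *If $0\le h\in\ell^q_u$, then $\limsup_n\|h^{*n}\|_{q,u}^{1/n}\le N_h(1)$.*

*Proof.* Let $R>N_h(1)$ and $\delta>0$. Write $h=h_0+h_1$, where $h_0$ is the restriction of $h$ to a set of $m$ points and $\|h_1\|_{q,u}\le\delta$.

Each multiplicative functional on $\ell^1_u$ is given by a homomorphism $\zeta:\Gamma\to\mathbb C\setminus\{0\}$ with $|\zeta|\in X$. The spectral radius formula therefore gives $\|h_0^{*k}\|_{1,u}\le CR^k$. The support of $h_0^{*k}$ has at most $(k+1)^m$ points, so
$$\|h_0^{*k}\|_{q,u}^q\le(k+1)^mC^qR^{kq}.$$
By the binomial theorem,
$$\|h^{*n}\|_{q,u}^q\le C^q(n+1)^m\sum_{k=0}^n\Big(\binom nkR^k\delta^{n-k}\Big)^q\le C^q(n+1)^{m+1}(R+\delta)^{nq}.$$
Take roots, and let $R\downarrow N_h(1)$ and $\delta\downarrow0$. ∎

**Lemma 3.** *Let $0\le a\in\ell^1(\Gamma)$ and $0\le\kappa\in\ell^q_u$. Assume the following.*

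*(i) For every $\varepsilon>0$ there is $0\le b\in\ell^q_u$ with $a\le b+\varepsilon\,\kappa*a*a$.*

*(ii) There is $0<N_*<\infty$ such that every $\chi\in X$ with $\sum a\chi<\infty$ satisfies $\sum a\chi\le N_*$.*

*Then $a\in\ell^q_u$.*

The point is that no control of $\|b\|_{q,u}$ in terms of $\varepsilon$ is assumed.

*Proof.* Fix $\varepsilon$ with $\varepsilon\|\kappa\|_{1,u}N_*\le1/16$, and take $b$ from (i). Replacing $b$ by $\min(a,b)$ preserves the inequality in (i), so we may assume $b\le a$. By (ii) with $\chi=1$,
$$\|b\|_1\le\|a\|_1\le N_*.$$

Let $k_n\le4^n$ be the Catalan numbers, defined by $k_0=1$ and $k_{n+1}=\sum_{i+j=n}k_ik_j$. Put
$$h=\varepsilon\,\kappa*b,\qquad s=\sum_{n\ge0}k_n\,h^{*n}*b.$$
The recursion gives $s=b+\varepsilon\,\kappa*s*s$. If $N_b(\theta)\le2N_*$, then $N_h(\theta)\le1/8$. Summing a geometric series, we get
$$N_b(\theta)\le2N_*\quad\Longrightarrow\quad N_s(\theta)\le4N_*.\tag{13}$$
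In particular, $\|s\|_1\le4N_*$.

Next,
$$a-s\le\varepsilon\,\kappa*(a+s)*(a-s)\le\varepsilon\,\kappa*(a+s)*(a-s)_+.$$
Hence $\|(a-s)_+\|_1\le\frac5{16}\|(a-s)_+\|_1$, and so $a\le s$.

Suppose that $N_b(\theta)\le2N_*$. Then $N_a(\theta)<\infty$ by (13), and (ii) gives $N_b(\theta)\le N_a(\theta)\le N_*$. So the continuous function $N_b$ takes no value in $(N_*,2N_*]$. Since $N_b(0)\le N_*$, we conclude that $N_b(1)\le N_*$.

Thus $N_h(1)\le1/16$. By Lemma 2, the series for $s$ converges in $\ell^q_u$. As $0\le a\le s$, the lemma follows. ∎

### 5.2 Discretizing phase space

Let $\Gamma=\mathbb Z^{2d}\times(\Xi_0/\mathbb U)$. For $\gamma=(n,\zeta)$, with $\zeta$ a coset of $\mathbb U$, put
$$D_\gamma=(n+[0,1)^{2d})\times\zeta,\qquad u(\gamma)=\sup_{\{n\}\times\zeta}v^2,\qquad q=p/2.$$
The cells $D_\gamma$ partition $\Xi$ and have measure 1. The weight $u$ is even and submultiplicative, and $u(\gamma)\asymp v^2$ on $D_\gamma$, uniformly in $\gamma$.

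For $P\ge0$ on $\Xi$, write $[P](\gamma)=\int_{D_\gamma}P$. With $S=\{0,1\}^{2d}\times\{0\}\subset\Gamma$, we have
$$[P_1*P_2]\le1_S*[P_1]*[P_2].\tag{14}$$

Each $\chi\in X$ has the form $\chi(n,\zeta)=e^{t\cdot n}\chi_0(\zeta)$, with $t$ in a fixed bounded set. It defines the homomorphism $\tilde\chi(z)=e^{t\cdot z'}\chi_0(z''+\mathbb U)$ on $\Xi$. Uniformly in $\chi$ and $\gamma$,
$$\tilde\chi\asymp\chi(\gamma)\ \text{ on }D_\gamma,\qquad\tilde\chi\lesssim v^2.\tag{15}$$

### 5.3 The proof

Put
$$F=|V_gf|,\qquad\alpha=|V_\varphi f|,\qquad\beta=|V_g\varphi|=|V_\varphi g|^\vee,$$
and define the sequences
$$a=[F]^2,\qquad c=[F^2].$$
By Cauchy–Schwarz and (7), $a\le c\in\ell^1(\Gamma)$.

**Step 1: a convolution identity.** We claim that
$$F^2*\Phi^2=\alpha^2*\beta^2.\tag{16}$$
This is an instance of associativity in Werner's quantum harmonic analysis [W].

To check it, write $\pi(z)\pi(y)=\omega(z,y)\pi(y)\pi(z)$. The functions $\omega(\cdot,y)$, $y\in\Xi$, are all the characters of $\Xi$. Since $V_{\pi(y)g}(\pi(y)f)=\overline{\omega(\cdot,y)}\,V_gf$, relation (7) gives
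$$\int_\Xi|V_gf(z)|^2\,\overline{\omega(z,y)}\,dz=\langle\pi(y)f,f\rangle\,\overline{\langle\pi(y)g,g\rangle}.$$
Apply this to the pairs $(f,g)$, $(\varphi,\varphi)$, $(f,\varphi)$ and $(\varphi,g)$. It shows that both sides of (16) have the same Fourier transform.

We have $\Phi(z-y)^2\ge e^{-2\pi d}$ when $z$ and $y$ lie in the same cell. So (16) and (14) give
$$c\le e^{2\pi d}\,1_S*[\alpha^2]*[\beta^2].\tag{17}$$

This proves the easy implication of the theorem. If $f,g\in M^p_v$, then $[\alpha^2],[\beta^2]\in\ell^q_u$, hence $c\in\ell^q_u$. As $p\le2$, we have $[F^p]\le c^q$, so $F\in L^p_v$.

From now on, assume that $\int_{\Xi\setminus E}F^pv^p<\infty$.

**Step 2: bounding $c$ in terms of $a$.** Replacing $f$ and $g$ by time-frequency shifts only translates $F$. Translating $E$ accordingly preserves the hypotheses, and $M^p_v$ is invariant under these shifts. We may therefore assume that $\langle f,\varphi\rangle\ne0$ and $\langle g,\varphi\rangle\ne0$.

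Applying (7) to $V_gf$ and $V_\varphi(\pi(z)\varphi)$ gives $|\langle g,\varphi\rangle|\,\alpha\le F*\Phi$. Exchanging $f$ and $g$ and reflecting gives $|\langle f,\varphi\rangle|\,\beta\le F*\Phi$.

Let $\phi(\gamma)=\sup_{D_\gamma-D_0}\Phi$. This sequence is supported on $\mathbb Z^{2d}\times\{0\}$ and has Gaussian decay, so $\phi\in\ell^q_u$. On $D_\gamma$ we have $F*\Phi\le(\sqrt a*\phi)(\gamma)$. By Cauchy–Schwarz,
$$\sup_{D_\gamma}(\alpha^2+\beta^2)\lesssim(a*\phi)(\gamma).\tag{18}$$
Combining this with (17), we obtain
$$c\le\kappa*a*a,\qquad\kappa=C\,1_S*\phi*\phi\in\ell^q_u.\tag{19}$$

**Step 3: hypothesis (i) of Lemma 3.** Put
$$r(\gamma)=\Big(\int_{D_\gamma\setminus E}F^p\Big)^{2/p}.$$
Our assumption says that $r\in\ell^q_u$.

Let $\delta>0$. In both cases (a) and (b), $|E\cap D_\gamma|\le\delta$ for all $\gamma$ outside a finite set $\Gamma_\delta$. For such $\gamma$, Chebyshev's inequality shows that $F\le\delta^{-1/p}\sqrt{r(\gamma)}$ on $D_\gamma$, apart from a set of measure at most $2\delta$. Using Cauchy–Schwarz on that set,
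$$\sqrt{a(\gamma)}\le\delta^{-1/p}\sqrt{r(\gamma)}+\sqrt{2\delta\,c(\gamma)}.$$
By (19), on all of $\Gamma$,
$$a\le\big(a\,1_{\Gamma_\delta}+2\delta^{-2/p}r\big)+4\delta\,\kappa*a*a.$$
The term in parentheses belongs to $\ell^q_u$, so (i) holds.

**Step 4: hypothesis (ii) of Lemma 3.** In case (b), each $\chi\in X$ satisfies $\tilde\chi(z)^n\lesssim v(nz)^2$. Hence $\tilde\chi\le1$, and a homomorphism with this property is identically 1. So $X=\{1\}$, and (ii) holds with $N_*=\|a\|_1$.

In case (a), let $\chi\in X$ satisfy $\sum a\chi<\infty$. By (19) and (15),
$$I:=\int_\Xi F^2\tilde\chi<\infty.$$
By (8), $F\le\alpha*\beta$. We use Cauchy–Schwarz, then (16), together with the multiplicativity of $\tilde\chi$. For every $z$ this gives
$$F(z)^2\tilde\chi(z)\le\int\alpha^2\tilde\chi\int\beta^2\tilde\chi=I\int\Phi^2\tilde\chi\le C_1I.$$
By (15), $C_1$ is independent of $\chi$.

Remove a compact set from $E$ to obtain $E'$ with $|E'|\le1/(2C_1)$. Then $J=\int_{\Xi\setminus E'}F^pv^p$ is still finite. Splitting the integral $I$ over $E'$ and its complement, we find
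$$I\le\tfrac12I+(C_1I)^{1-q}\int_{\Xi\setminus E'}(F^2\tilde\chi)^q\le\tfrac12I+C_2I^{1-q}J.$$
Since $I$ is finite, $I\le(2C_2J)^{1/q}$, a bound independent of $\chi$. As $\sum a\chi\le\sum c\chi\lesssim I$, (ii) follows.

**Step 5: conclusion.** Lemma 3 gives $a\in\ell^q_u$, hence $a*\phi\in\ell^q_u$. By (18), $\alpha,\beta\in W(L^p_v)$. Since $v$ is even, this says that $f,g\in M^p_v$. ∎

*Remark.* Thinness cannot be replaced by a fixed small density. If $f=g=1_{[0,\varepsilon]}$ on $\mathbb R$, then $V_gf$ vanishes outside the strip $|x|\le\varepsilon$, but $f\notin M^1$.

## 6. Proof of Theorem D

The example is a fractional spline wavelet, in the spirit of [UB]. Let $s=1/p-1/2>1/2$. With $\hat f(\xi)=\int f(y)e^{-2\pi iy\xi}\,dy$, define
$$m(\xi)=|\sin\pi\xi|^{2s}=\sum_{k\in\mathbb Z}c_ke^{-2\pi ik\xi},\qquad\hat\beta(\xi)=\frac{m(\xi)}{|\xi|^{2s}},$$
$$\hat g(\xi)=\frac{m(\xi)}{|\xi|^s}=|\xi|^s\hat\beta(\xi).$$
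Then $g\in L^2$ and $\int|\hat g(\xi)|^2\,d\xi/|\xi|<\infty$. By Calderón's formula, $V_g$ is a multiple of an isometry. We ignore the normalizing constant.

Let $N=\lceil2s\rceil$. Since $2s>N-1$, the periodic function $m$ has $N$ locally integrable weak derivatives. The function $\hat\beta$ is smooth near $0$. Its derivatives of order at most $N$ are integrable on $\mathbb R$, because $2s>1$. Hence
$$|c_k|\lesssim(1+|k|)^{-N},\qquad|\beta(x)|\lesssim(1+|x|)^{-N}.$$
Since $Np\ge2-p>1$, we have $(c_k)\in\ell^p$ and $\beta\in L^p$.

For any $f\in L^2$,
$$V_gf(x,t)=|t|^{s+1/2}\int\hat f(\xi)\,|\xi|^s\,\hat\beta(t\xi)\,e^{2\pi ix\xi}\,d\xi.\tag{20}$$
Taking $f=g$ gives
$$V_gg(x,t)=|t|^{s-1/2}\sum_kc_k\,\beta\Big(\frac{x-k}t\Big).$$
Therefore
$$\int|V_gg(x,t)|^p\,dx\le\|c\|_p^p\,\|\beta\|_p^p\,|t|^{2-p}.$$
This is integrable against $dt/t^2$ over $|t|\le1$, where $w=1$, because $p<1$.

Inversion in $G$ exchanges the regions $|t|\le1$ and $|t|\ge1$. It preserves both $|V_gg|$ and the $L^p_w$ quasi-norm. Thus $V_gg\in L^p_w$.

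Now let $h\ne0$ be a Schwartz function. By (20) and $s+1/2=1/p$,
$$\lim_{t\to0}|t|^{-1/p}V_gh(x,t)=\hat\beta(0)\int\hat h(\xi)|\xi|^se^{2\pi ix\xi}\,d\xi.$$
The limit is a nonzero continuous function of $x$. By Fatou's lemma, $\int|V_gh(x,t)|^p\,dx\gtrsim|t|$ for all small $|t|$. Its integral against $dt/t^2$ diverges, so $V_gh\notin L^p(G)$. ∎
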